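\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\QQ{\overline{\mathbb Q}}
\def\FF{\overline{F}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\newenvironment{claimproof}{\par\noindent{\it Proof.}}{\hfill$\blacksquare$\par\medskip}

\title[Non-invertible rational maps]
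{Arithmetic and dynamical degrees of non-invertible rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From Vojta's height inequality and the existence of good minimal models,
proofs of which were announced in 2026, we deduce the Kawaguchi-Silverman
equality for all generic orbits of primitive rational maps of large topological
degree, in every dimension. Under the same hypotheses, a generic orbit of an
arbitrary dominant rational map can violate the equality only if the dynamical
degree comes from an invariant fibration with virtually metabelian iterated
monodromy group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a dominant rational map $f\colon X\dashrightarrow X$ of a smooth
projective variety of dimension $d\geq1$ over $\QQ$, and a point $x\in X(\QQ)$
whose forward orbit is defined. Given an ample height $h_H\geq1$, Silverman
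\cite{sil} attached to $x$ its {\it arithmetic degree}
\[
\alpha_f(x)=\lim_{n\to\infty}h_H(f^n(x))^{1/n}.
\]
The geometric counterparts of this number are the dynamical degrees
$\lambda_0(f),\dots,\lambda_d(f)$. We put $\delta_f=\lambda_1(f)$. The last one,
$\lambda_d(f)=\deg f$, is the topological degree.

The Kawaguchi-Silverman conjecture (KSC, \cite{sil,ks}) predicts that
$\alpha_f(x)$ exists and equals $\delta_f$ whenever the orbit is Zariski dense.
The upper bound is known \cite{ma}. The orbit is called {\it generic} if every
proper closed subset of $X$ contains $f^n(x)$ for only finitely many $n$.
The dynamical Mordell-Lang conjecture says that all dense orbits are generic.
For generic orbits the limit exists \cite{ma2}, and the problem is to find its value.

For morphisms, KSC has been proved on abelian varieties \cite{sil2}, on
semi-abelian varieties by Matsuzawa and Sano \cite{ms}, and in many cases
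accessible to the equivariant minimal model program; see \cite{mz} and the survey
\cite{survey}. Far less is known when $f$ has indeterminacy. The general result
closest to ours is due to Matsuzawa and Wang \cite{mw} (see also \cite{xie}):
if $\lambda_p(f)$ exceeds all the other dynamical degrees, then
$\alpha_f(x)\geq\lambda_p(f)/\lambda_{p-1}(f)$ for generic orbits. This reaches
$\delta_f$ only when $\lambda_p(f)=\delta_f^{\,p}$.

Our purpose is to reach $\delta_f$ for non-invertible rational maps of any
dimension. We work under the following two hypotheses.

\begin{enumerate}
\item[(V)] (Vojta's inequality \cite{vo} with empty divisor.)
Let $V$ be a smooth projective variety over a number field $K$, $A$ an ample
divisor and $\varepsilon>0$. Then $h_{K_V}\leq\varepsilon h_A+O(1)$ on $V(K)$
outside a proper closed subset.
\item[(M)] (Good minimal models.) Every non-uniruled smooth complex projective
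variety is birational to a $\Q$-factorial terminal projective variety with
semi-ample canonical divisor.
\end{enumerate}

Proofs of Vojta's conjecture were announced in December 2026 \cite{alp,oai}.
For the recent work on (M) see \cite{ab,ab2}. We have not verified those works,
so we keep (V) and (M) as explicit assumptions.

A {\it factor} of $f$ is a dominant rational map $\pi\colon X\dashrightarrow Y$
with irreducible general fibers, together with $g\colon Y\dashrightarrow Y$ such
that $g\circ\pi=\pi\circ f$. We call $f$ {\it primitive} if it has no factor with
$0<\dim Y<d$. The inverse limit of the monodromy groups of the maps $f^n$ is
denoted by $\Mon(f)$, and the analogous group along the fibers of a factor by
$\Mon(f/Y)$; see \S\ref{subsec:mon}.

\begin{thm}\label{main}
Assume {\rm(V)} and {\rm(M)}. Let $f$ be primitive with $\deg f\geq2$, and suppose
that at least one of the following holds:
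\begin{enumerate}
\item[\rm(1)] $f$ has large topological degree, i.e.\ $\lambda_d(f)>\lambda_{d-1}(f)$;
\item[\rm(2)] $X$ is not rationally connected;
\item[\rm(3)] $\Mon(f)$ is not virtually abelian;
\item[\rm(4)] the iterates of $f$ are branched along only finitely many prime
divisors of $X$ in total.
\end{enumerate}
Then $\alpha_f(x)=\delta_f$ for every $x\in X(\QQ)$ with generic orbit.
\end{thm}

\begin{rmk}
Nothing is assumed about the indeterminacy of $f$, its algebraic stability, or
the algebraicity of $\delta_f$. To see why Diophantine input is natural, take
$f(x,y)=(y,y^2-x^3)$. Here $\delta_f=2$ and $\deg f=3$, so $f$ is primitive and
satisfies (1). One has to exclude dense integer orbits with
$\log|x_n|\asymp(3/2)^n$, that is, an unending sequence of large cancellations
between a square and a cube.
\end{rmk}

For arbitrary maps we obtain a restriction on all possible counterexamples.

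\begin{thm}\label{main2}
Assume {\rm(V)} and {\rm(M)}. Let $f$ be any dominant rational self-map, and
suppose that $\alpha_f(x)=\delta_f$ fails for a point with generic orbit.
Then there are a factor $(X_1,f_1)$ of $f$ and a factor $(Y,g)$ of $f_1$ such that
$\delta_g<\delta_{f_1}=\delta_f$ and $\Mon(f_1/Y)$ is virtually metabelian.
\end{thm}

This applies to skew products without any knowledge of KSC on the base.

\begin{thm}\label{main3}
Assume {\rm(V)} and {\rm(M)}. Let $(Y,g)$ be a factor of $f$ with
$\delta_g<\delta_f$. Suppose that no factor lies strictly between $X$ and $Y$
(for instance, $\dim Y=d-1$) and that $\Mon(f/Y)$ is not virtually metabelian.
Then $\alpha_f(x)=\delta_f$ for every $x\in X(\QQ)$ with generic orbit.
\end{thm}

\begin{rmk}
These results fall short of the full conjecture. They give nothing for birational
maps, and they treat a dense orbit only when it is known to be generic. We do not
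know whether a primitive non-invertible map can fail all of (1)--(4).
\end{rmk}

The proofs rest on one implication, which uses only (V): {\it if $f$ is primitive
and a generic orbit grows too slowly, then the Galois closure of every iterate has
Kodaira dimension at most zero} (Proposition \ref{kodaira}). Vojta's inequality
readily shows that such an orbit has negligible height along the ramification
divisors. The main point is to prove the same for their images, the branch divisors.

We proceed in the following order. Definitions and quoted results are collected in
\S\ref{sec:prelim}. In \S\ref{sec:fib} we construct nef classes with large
Seshadri constants. In \S\ref{sec:ram} we use their Wronskians to prove the
implication above. In \S\ref{sec:tower} we study Galois towers of small Kodaira
dimension. We apply this to primitive maps in \S\ref{subsec:prim}, and we prove
Theorems \ref{main}, \ref{main2} and \ref{main3} in \S\ref{subsec:ksc}.

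\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $\QQ\subset\C$ and an ample divisor $H$ on $X$. Birational properties of a
variety, such as its Kodaira dimension $\kappa$ or its irregularity $q$, are also
attributed to its function field. For profinite groups, ``virtually'' refers to
open subgroups.

\begin{itemize}
\item $F=\QQ(X)$. A {\it model} is a smooth projective model of $F$.
\item $\sigma$ is a fixed automorphism of $\FF$ extending $f^*\colon F\to F$, and
$\tau=\sigma^{-1}$.
\item $N^1(F)$ is the direct limit of the spaces $N^1(V)_\R$ over all models $V$.
We write $D\leq D'$ if $D'-D$ is pseudo-effective. The pull-back $f^*$ acts on
$N^1(F)$, preserves this order as well as nefness and bigness, and satisfies
$(f^n)^*=(f^*)^n$. We put $H_n=(f^n)^*H$.
\item A prime divisor on a model is identified with its valuation. For such a
valuation $R$, write $\ord_R\circ\,\sigma=e_R\ord_{f(R)}$ on $F$. If $e_R\geq2$, we
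say that $f$ is {\it ramified} at $R$ and {\it branched} along $f(R)$.
\item A point of $X(\C)$ is {\it generic} if it lies on no proper subvariety defined
over $\QQ$. For nef $L\in N^1(F)$, $\epsilon(L)$ is the Seshadri constant of $L$ at
a generic point. Generic points are conjugate under $\Aut(\C/\QQ)$, so this is
well-defined.
\end{itemize}

\subsection{Dynamical degrees}
By definition $\lambda_i(f)=\lim_n(H_n^i\cdot H^{d-i})^{1/n}$. We often use Siu's
inequality \cite[Theorem 2.2.15]{laz}: for $A$ nef and $B$ nef and big,
\begin{equation}\label{siu}
A\leq d\,\frac{(A\cdot B^{d-1})}{(B^d)}\,B.
\end{equation}
Factors correspond to the $\sigma$-stable subfields of $F$ that are algebraically
closed in $F$. The dynamical degree of the factor that is a point is $1$.

\begin{rmk}\label{dyn}
We need the following facts (cf.\ \cite{dn,dang}).
\begin{enumerate}
\item Let $(Y,g)$ be a factor whose general fiber $\Phi$ has dimension $r>0$. Then
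$\delta_f=\max\{\delta_g,\delta_{f/Y}\}$, where
$\delta_{f/Y}=\lim_n(H_n\cdot H^{r-1}\cdot\Phi)^{1/n}$.
\item Generically finite semi-conjugacies preserve $\delta_f$.
\item The factor generated by two factors $(Y_1,g_1),(Y_2,g_2)$ has dynamical degree
$\max\{\delta_{g_1},\delta_{g_2}\}$. Indeed, the sum of ample classes of $Y_1$ and
$Y_2$ is big on it, and one applies \eqref{siu} on each $Y_i$.
\end{enumerate}
\end{rmk}

\subsection{Arithmetic degrees}
Let $\underline{\alpha}_f(x)$ be the lower limit of $h_H(f^n(x))^{1/n}$. The upper
limit is at most $\delta_f$ by \cite[Theorem 1.4]{ma}. Thus
$\alpha_f(x)=\delta_f$ fails exactly when $\underline{\alpha}_f(x)<\delta_f$.

\begin{lem}\label{compare}
Let $\pi\colon X\dashrightarrow Y$ be dominant, with $\dim Y>0$ and
$g\circ\pi=\pi\circ f$. A tail of any generic $f$-orbit is mapped to a generic
$g$-orbit, and $\underline{\alpha}$ does not increase. If $\pi$ is generically
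finite, then $\underline{\alpha}$ is preserved, and a tail of any generic $g$-orbit
lifts to a generic $f$-orbit.
\end{lem}
\begin{proof}
A generic orbit eventually stays in any given dense open set. For $H_Y$ ample,
$cH-\pi^*H_Y$ is big for large $c$. So is $c\pi^*H_Y-H$ if $\pi$ is generically
finite. Heights of big divisors are bounded below on a dense open set, and this
gives the comparisons. To lift, take a dense open $U\subset Y$ and an open
$U'\subset X$ such that $\pi\colon U'\to U$ is finite. Take a dense open
$U_1\subset U$ such that $f$ is defined on $U'\cap\pi^{-1}(U_1)$ and maps it into
$U'$. A tail contained in $U_1$ lifts to $U'$.
\end{proof}

\subsection{Iterated monodromy groups}\label{subsec:mon}
Put $F_n=\tau^n(F)$. Then $F\subset F_1\subset F_2\subset\cdots$, and $F_n/F$ is the
extension defined by $f^n$. Let $N_n$ be its Galois closure and $N=\bigcup N_n$.
Note that
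\[
\tau(N_n)\subset N_{n+1}.
\]
A valuation of $F$ ramifies in $N_n$ if and only if $f^n$ is branched along it.

\begin{defn}
We set $\Mon(f)=\Gal(N/F)$. For a factor $Y$, let $k\subset\FF$ be the algebraic
closure of $\QQ(Y)$. Then $\Mon(f/Y)$ is the Galois group of the Galois closure of
$\bigcup_nF_nk$ over $Fk$. It is a quotient of $\Gal(Nk/Fk)$.
\end{defn}

\begin{lem}\label{primitive}
Let $f$ be primitive. Let $E\subset\FF$ be an algebraically closed subfield that is
stable under $\Gal(\FF/F)$ and satisfies $\tau(E)\subset E$. Then $E=\QQ$ or $E=\FF$.
\end{lem}
\begin{proof}
Comparing transcendence degrees gives $\tau(E)=E$. Hence $E\cap F$ defines a factor.
By Galois stability, $E$ is algebraic over $E\cap F$.
\end{proof}

\subsection{Known results}
Every function field over an algebraically closed field of characteristic zero has a
largest non-uniruled subfield. This {\it MRC subfield} is algebraically closed in the
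given field, and the corresponding fibration has rationally connected general fibers
\cite{ghs}. We also quote the following. A finite morphism is {\it quasi-\'etale} if
it is \'etale in codimension one.

\begin{thm}\label{known}\
\begin{enumerate}
\item[\rm(1)] {\rm\cite[Theorem 1.1]{ms}} A Zariski dense orbit of a surjective
self-morphism of a semi-abelian variety over $\QQ$ has arithmetic degree equal to
the dynamical degree.
\item[\rm(2)] {\rm\cite[Theorems 1.8, 4.2]{ps}, \cite{bir}} There is a constant $J(d)$
such that, in characteristic zero, every finite group of birational self-maps of a
rationally connected variety of dimension $\leq d$ has an abelian subgroup of index
$\leq J(d)$ generated by $d$ elements.
\item[\rm(3)] {\rm\cite[Corollary 3.6]{gkp}} A projective variety with canonical
singularities and torsion canonical class has a quasi-\'etale cover $A\times S$.
Here $A$ is abelian, $S$ has canonical singularities and trivial canonical class,
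and all quasi-\'etale covers of $S$ have $q=0$.
\item[\rm(4)] {\rm\cite{hp}, \cite[Theorem 1.1]{gac}} If $S$ is as in {\rm(3)} and
$\dim S>0$, its cotangent sheaf is not pseudo-effective. That is, for $M$ ample there
is an integer $c$ with $H^0(S_{\rm reg},\Sym^i\Omega\otimes M^j)=0$ whenever
$j>0$ and $i>cj$.
\item[\rm(5)] {\rm\cite{kaw}} A smooth projective variety with $\kappa=0$ whose
Albanese map is generically finite onto its image is birational to an abelian variety.
\end{enumerate}
\end{thm}

\section{Fibration lemma}\label{sec:fib}

We call $f$ {\it minimal} if all its factors of dimension $<d$ have dynamical degree
$<\delta_f$. A primitive map with $\delta_f>1$ is minimal.

The next proof adapts the chain argument of \cite{kmm} and the differentiation
argument of \cite{ekl}. That small Seshadri constants produce fibrations goes back
to \cite{hk,nak}; we have to make the fibration invariant. Linear combinations of the
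classes $H_n$ also play a central role in \cite{xie}.

\begin{lem}\label{fibration}
Let $f$ be minimal and $1<\theta<\delta_f$. Put $L_n=\sum_{i=0}^n\theta^{-i}H_i$.
Then $\epsilon(L_n)\to\infty$.
\end{lem}
\begin{proof}
Fix $\Lambda\geq1$ with $f^*H\leq\Lambda H$. Then $f^*L_n\leq\Lambda L_n$ for all $n$.
Fix $a>0$ and suppose that $L=L_n$ has $\epsilon(L)<a$. We shall bound $n$ in terms
of $a$.

Take a generic point $y$ and an irreducible curve $C\ni y$ with
$(L\cdot C)\leq a\mult_yC$. Put $C_i=f^i(C)$. The map $f^i$ is \'etale at $y$, and
pseudo-effective classes are non-negative on curves through generic points. Hence
\begin{equation}\label{link}
(L\cdot C_i)\leq\Lambda^ia\mult_{f^i(y)}C_i.
\end{equation}
Let $E_j\subset F$ be the field of functions that are constant on each of
$C_0,\dots,C_j$. These fields decrease and are algebraically closed in $F$, and
$E_0\neq F$. So $E_j=E_{j+1}$ for some $j<d$. Since $\sigma(E_{j+1})\subset E_j$, the
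field $E=E_j$ defines a factor $Y$ with $r=d-\dim Y>0$.

We work on a model on which $L$ and the map to $Y$ are defined. Let $\Phi$ be the
fiber through $y$. Let $k\subset k_1\subset\C$ be the algebraic closures of
$\{\phi(y)\mid\phi\in E\}$ and of $\QQ(y)$. Then $\Phi$ is the $k$-Zariski closure of
$y$.

A {\it link} is a pointed curve conjugate under $\Aut(\C/\QQ)$ to one of the
$(C_i,f^i(y))$, $0\leq i\leq j$. Put $Z_0=\{y\}$. If there is a link $(C',z')$ such
that $z'$ is a $k_1$-generic point of $Z_i$ and $C'\not\subset Z_i$, let $Z_{i+1}$ be
the $k_1$-Zariski closure of $C'$. It is irreducible and strictly contains $Z_i$.
The process stops at some $Z=Z_s$ with $s\leq d$. Every link marked at a
$k_1$-generic point of $Z$ lies in $Z$.

\begin{claim}
We have $Z=\Phi$.
\end{claim}
\begin{claimproof}
Elements of $E$ are constant on links, so $Z\subset\Phi$. Let $z$ be a $k_1$-generic
point of $Z$. It is generic in $X$ because $y\in Z$. Take any
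$\iota\in\Aut(\C/\QQ)$ with $\iota(y)=z$.

We show $\iota(Z_i)\subset Z$ by induction, the case $i=0$ being clear. Let $k_2$ be
the algebraic closure of $k_1(z)$. Apply $\iota$ to the link defining $Z_{i+1}$, and
replace the result by a conjugate over $\iota(k_1)$ that is algebraically independent
of $k_2$ over $\iota(k_1)$. Its marked point is $k_2$-generic in $\iota(Z_i)$.
Since $z\in\iota(Z_i)\subset Z$, this point is $k_1$-generic in $Z$, so the link lies
in $Z$. The link is $k_2$-Zariski dense in $\iota(Z_{i+1})$, and the induction step
follows.

Thus $\iota(Z)=Z$. We may compose $\iota$ with any element of $\Aut(\C/\QQ(y))$, so
the field of definition of $Z$ lies in $\QQ(y)$. Let $\phi(y)$, with $\phi\in F$,
belong to this field. It is fixed by $\iota$, so $\phi(z)=\phi(y)$ and $\phi$ is
constant on $Z$. Since $Z$ contains a conjugate of each of $C_0,\dots,C_j$, we get
$\phi\in E$. Hence $Z$ is defined over $k$ and contains $\Phi$.
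\end{claimproof}

\begin{claim}\label{volume}
Put $b=d\Lambda^da$. Then $(L^r\cdot\Phi)\leq b^r$.
\end{claim}
\begin{claimproof}
Suppose not. Perturbing $L$ slightly, we may treat it as an ample $\Q$-divisor, at
the cost of an arbitrarily small change of $a$ in \eqref{link}. Counting conditions
gives $m>0$ and a non-zero $u\in H^0(\Phi_k,mL)\otimes_kk_1$ with $\mult_yu>mb$.
Put $\mu_i=\mult_{Z_i}u$, so that $\mu_s=0$.

Derivations of $k_1/k$ act on the coefficients of $u$, and each lowers multiplicities
by at most one. As $Z_{i+1}$ contains $y$, the local ring of $\Phi_{k_1}$ along
$Z_{i+1}$ is a localization of $k_1\otimes_kk(\Phi)$. Since the characteristic is
zero, these derivations span all directions normal to $Z_{i+1}$. So, applying
$\mu_{i+1}$ suitable derivations to $u$, we get a section $u'$ of $mL$ that does not
vanish identically on $Z_{i+1}$.

Let $(C',z')$ be the link defining $Z_{i+1}$. Then $u'|_{C'}\neq0$ and
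$\mult_{z'}u'\geq\mu_i-\mu_{i+1}$. By \eqref{link},
$\mu_i-\mu_{i+1}\leq m\Lambda^da$. Summing over $i$ gives $\mu_0\leq mb$, a
contradiction.
\end{claimproof}

By Claim \ref{volume}, $(H_n\cdot H^{r-1}\cdot\Phi)\leq b^r\theta^n$. As
$(H^r\cdot\Phi)\geq1$, Siu's inequality gives $H_n\leq db^r\theta^nH$ on the geometric
generic fiber. Pulling this back by the powers of $f^n$, we obtain
$\delta_{f/Y}^{\,n}\leq db^r\theta^n$. By minimality and Remark \ref{dyn}(1),
$\delta_{f/Y}=\delta_f>\theta$. This bounds $n$.
\end{proof}

\section{Arithmetic degrees and ramification of iterates}\label{sec:ram}

Throughout this section we assume (V). We suppose that $f$ is minimal and that $x$
has a generic orbit with $\underline{\alpha}_f(x)<\delta_f$. Fix $\rho$ with
$\underline{\alpha}_f(x)<\rho<\delta_f$.

\subsection{A limit of heights}
Limits of normalized heights are familiar from the theory of globally valued fields
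\cite{gvf}. We only need an elementary version.

\begin{lem}\label{gamma}
There is a linear map $\gamma\colon N^1(F)\to\R$ with $\gamma(H)=1$ and the following
properties:
\begin{enumerate}
\item[\rm(1)] if $D\geq0$, then $\gamma(D)\geq0$ and $\gamma(f^*D)\leq\rho\gamma(D)$;
\item[\rm(2)] $\gamma(K_V)\leq0$ for every model $V$;
\item[\rm(3)] for every $\eta>0$, every sufficiently high model carries an ample
$\Q$-divisor $L$ with $\gamma(L)\leq\eta$ such that, for all large and divisible $m$,
the sections of $mL$ generate $(d+1)m$-jets at the generic point.
\end{enumerate}
\end{lem}
\begin{proof}
Put $x_n=f^n(x)$ and $h_n=h_H(x_n)$. The $x_n$ are distinct and defined over one number
field, so $h_n\to\infty$. For a divisor $D$ on any model, $h_D(x_n)$ is defined for
large $n$. It is $O(h_n)$ because $H$ is big and the orbit is generic.

For each $m$ choose $n(m)\geq m$ with $\rho^{-n(m)}h_{n(m)}\leq\rho^{-m}/m$. Taking the
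limit along a fixed non-principal ultrafilter, set
\[
\gamma(D)=\lim_m\frac{\sum_{n=m}^{n(m)}\rho^{-n}h_D(x_n)}{\sum_{n=m}^{n(m)}\rho^{-n}h_n}.
\]
Bounded changes of $h_D$ do not affect the limit. So $\gamma$ is additive, compatible
with passing to higher models, and non-negative on effective divisors. It is then
non-negative on big divisors. Hence it factors through numerical equivalence and is
non-negative on pseudo-effective classes.

Let $D$ be effective, with $h_D(x_n)\geq0$ for large $n$. We have
$h_{f^*D}(x_n)=h_D(x_{n+1})+O(1)$ and
\[
\sum_{n=m}^{n(m)}\rho^{-n}h_D(x_{n+1})\leq
\rho\sum_{n=m}^{n(m)}\rho^{-n}h_D(x_n)+O(\rho^{-n(m)}h_{n(m)}).
\]
The error is negligible by the choice of $n(m)$. This proves (1), and (2) follows
from (V).

For (3), apply Lemma \ref{fibration} with $\rho<\theta<\delta_f$. By (1),
$\gamma(L_n)\leq\sum_i(\rho/\theta)^i$ is bounded. After scaling $L_n$ and adding a
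small ample class, we get $L$ with $\gamma(L)\leq\eta$ and $\epsilon(L)>d+1$.
The statement on jets is then \cite[Theorem 5.1.17]{laz}.
\end{proof}

\subsection{Branch divisors}
For a divisorial valuation $B$, put
\[
\nu(B)=\inf_V\gamma(B_V)\geq0,
\]
where $V$ runs over the models on which $B$ is a prime divisor $B_V$.

Recall that on a smooth $d$-fold $V$ the bundle $\cP^T(M)$ of $T$-jets of a line
bundle $M$ has graded pieces $\Sym^i\Omega_V\otimes M$, $0\leq i\leq T$. So it has rank
$r=\binom{T+d}{d}$, and
\begin{equation}\label{det}
\det\cP^T(M)=rM+\frac{rT}{d+1}K_V.
\end{equation}
Any $r$ sections of $M$ give a section of \eqref{det}, their Wronskian. This classical
source of adjoint sections is also used in the recent work on non-vanishing
\cite{ab,ab2}.

\begin{prop}\label{branch}
If an iterate of $f$ is branched along $B$, then $\nu(B)=0$.
\end{prop}
\begin{proof}
Let $g=f^n$ be ramified at $R$, with $g(R)=B$. Put $e=\deg g$ and $\rho_1=\rho^n$.

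\begin{claim}\label{dominate}
There is a constant $c$ such that, for all nef $Q\in N^1(F)$ and all $\eta>0$, some
nef $P$ satisfies $Q\leq g^*P$ and $\gamma(P)\leq c(\gamma(Q)+\eta)$.
\end{claim}
\begin{claimproof}
Fix $\Lambda\geq2\rho_1$ with $g^*H\leq(\Lambda/2)H$. Put $Q_1=Q+\eta H$ and
$P_0=\sum_{i=0}^l\Lambda^{-i}(g^i)^*Q_1$. Then $\gamma(P_0)\leq2\gamma(Q_1)$.
For large $l$ we have $\Lambda^{-l-1}(g^{l+1})^*Q_1\leq\eta H\leq Q_1$, and therefore
$g^*P_0\leq\Lambda P_0$. It follows that
\[
(P_0\cdot(g^*P_0)^{d-1})\leq\Lambda^{d-1}(P_0^d)\leq\Lambda^{d-1}((g^*P_0)^d).
\]
By \eqref{siu}, $Q\leq P_0\leq d\Lambda^{d-1}g^*P_0$. Take $P=d\Lambda^{d-1}P_0$.
\end{claimproof}

Suppose $\nu=\nu(B)>0$, and let $0<\eta\leq\nu/(2e^2)$. Take $L$ as in
Lemma \ref{gamma}(3), on a model $V$ on which $B$ is a divisor. Take a model $W$ on
which $R$ is a divisor and such that $g$ is a morphism $\pi\colon W\to V$. Let $m$ be
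large and divisible, $T=(d+1)m$ and $r=\binom{T+d}{d}$. We compare Wronskians on $V$
and on $W$.

{\it On $V$.} Trivialize $mL$ at the generic point of $B$. Let $\cO_B$ be the local
ring there, and $\cP_B$ the free $\cO_B$-module of $T$-jets. The jets of global
sections of $mL$ span a submodule of $\cP_B$ of finite colength $\ell$. Hence some
Wronskian
\[
w\in H^0(V,rm(K_V+L))
\]
has order $\ell$ along $B$. Applying $\gamma$ to its divisor gives
\begin{equation}\label{length}
\nu\ell\leq rm\,\gamma(K_V+L)\leq rm\eta.
\end{equation}

{\it On $W$.} Let $a_1,\dots,a_e$ be a basis over $\pi^*\cO_B$ of its integral closure
in $F$. The ring $\cO_R$ is a localization of this closure, so the jets of elements of
the closure span $\cP_R$ over $\cO_R$. The jet map $j$ is multiplicative. Therefore
\[
(\cO_R\otimes_{\cO_B}\cP_B)^{\oplus e}\longrightarrow\cP_R,\qquad
(p_i)\longmapsto\sum_ij(a_i)\,\pi^*p_i
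\]
is surjective. Consequently the jets of the products $a_i\pi^*s$, with
$s\in H^0(V,mL)$, span a submodule of $\cP_R$ of colength at most $e^2\ell$.

Let $A$ be an effective divisor on $W$ that bounds the poles of the $a_i$ and does not
contain $R$. It is independent of $m$, so we may assume $\gamma(A)\leq m\eta$. The
products $a_i\pi^*s$ are sections of $m\pi^*L+A$. We obtain a Wronskian
\[
w'\in H^0(W,rm(K_W+\pi^*L)+rA)
\]
with $\ord_Rw'\leq e^2\ell\leq rm/2$, by \eqref{length}.

{\it Comparison.} Let $J_\pi\in H^0(W,K_W-\pi^*K_V)$ be the Jacobian, which vanishes
along $R$, and let $1_A$ be the canonical section of $\cO(A)$. Then
$w''=\pi^*w\cdot J_\pi^{rm}\cdot1_A^r$ is a section of the same bundle as $w'$, and
$\ord_Rw''\geq rm$. So $\psi=w''/w'\in F$ has $\ord_R\psi\geq rm/2$.

On a higher model on which $\psi$ is a morphism to ${\mathbb P}^1$, put
$Q=\psi^*[0]/(rm)$. Then $Q$ is nef and
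\[
\tfrac12R\leq Q\leq K_W+g^*L+A/m.
\]
Lemma \ref{gamma} gives $\gamma(Q)\leq(\rho_1+1)\eta$. Take $P$ as in
Claim \ref{dominate}. On sufficiently high models, $g$ is a morphism and
$\frac12R\leq g^*P$. Pushing forward, we get $\frac12B\leq eP$. Hence
\[
\nu\leq2e\gamma(P)\leq2ec(\rho_1+2)\eta.
\]
Letting $\eta\to0$ gives a contradiction.
\end{proof}

\begin{lem}\label{logcan}
Fix $n$, and let $\Delta_V$ be the sum of the prime divisors of a model $V$ along which
$f^n$ is branched. For every $\eta>0$ we have $\gamma(K_V+\Delta_V)\leq2\eta$ on all
sufficiently high models.
\end{lem}
\begin{proof}
By Lemma \ref{gamma}(2), there is a model $V_0$ such that $\gamma(K_{V_0})$ is within
$\eta$ of $\sup_V\gamma(K_V)$. For $V\to V_0$, the reduced exceptional divisor is at
most $K_{V/V_0}$, so $\gamma$ is at most $\eta$ on it. The remaining components of
$\Delta_V$ are the strict transforms of the finitely many components of $\Delta_{V_0}$.
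By Proposition \ref{branch}, they contribute at most $\eta$ once $V$ is high enough.
\end{proof}

\subsection{Kodaira dimension of Galois closures}
For $\phi\in F$ put $h_\gamma(\phi)=\gamma(\phi^*\cO(1))$. If $\phi$ is a quotient of
two sections of a line bundle $M$, then $h_\gamma(\phi)\leq\gamma(M)$.

Let $F_\gamma$ be the algebraic closure in $F$ of the field generated by all $\phi$
with $h_\gamma(\phi)=0$. By Lemma \ref{gamma}(1) it defines a factor $Y$. A finite sum
of classes $\phi^*\cO(1)$ with $h_\gamma(\phi)=0$ is big on a model of $Y$. Hence
$\gamma$ vanishes on all classes pulled back from $Y$. Since $\gamma(H)=1$, we have
$\dim Y<d$. Let $k\subset\FF$ be the algebraic closure of $F_\gamma$.

\begin{prop}\label{kodaira}
For every $n$, every field $E$ with $k\subset E\subset N_nk$ has Kodaira dimension
$\leq0$ over $k$.
\end{prop}
\begin{proof}
Suppose not. Choose a finite extension $F_\gamma'$ of $F_\gamma$ and a subfield
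$E'\supset F_\gamma'$ of $\widehat F=N_nF_\gamma'$ with $E'k=E$. Let $Z\to Y$ be a
smooth projective model of $E'$. There are $l>0$, a divisor $A$ pulled back from $Y$,
and sections $s_0,s_1$ of $lK_Z+A$ such that $\phi=s_1/s_0$ is transcendental over
$F_\gamma$. Put $D=[\widehat F:F]$.

Let $\eta>0$. Take a model $V$ that maps to $Y$ and satisfies Lemma \ref{logcan} and
Lemma \ref{gamma}(3). Let $\pi\colon\widehat V\to V$ be its normalization in
$\widehat F$. Every branch divisor of $\pi$ lies in $\Delta_V$ or in the pull-back of a
divisor of $Y$. By the Hurwitz formula,
\begin{equation}\label{hurwitz}
\gamma(\pi_*K_{\widehat V})\leq2D\eta.
\end{equation}

Remove from $\widehat V$ a closed subset of codimension $\geq2$, so that the rest is
smooth, the map to $Z$ is defined, and the saturation $\mathcal N$ of the image of
$\Omega_Z$ is a subbundle of $\Omega_{\widehat V}$. It is the conormal bundle of a
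regular foliation $\mathcal F$, of some rank $t$, and
$K_{\widehat V}=\det\mathcal N+K_{\mathcal F}$.

The sections of $m\pi^*L$ generically generate $(d+1)m$-jets, and in particular the
jets along the leaves of $\mathcal F$. The computation \eqref{det} for jets along the
leaves shows that $K_{\mathcal F}+\frac{t+1}{d+1}\pi^*L$ is $\Q$-linearly equivalent to
an effective divisor. Thus $\gamma(\pi_*K_{\mathcal F})\geq-D\eta$. With
\eqref{hurwitz}, we get
\[
\gamma(\pi_*\det\mathcal N)\leq3D\eta.
\]

Now $s_0,s_1$ pull back to sections of $l\det\mathcal N+A$. For an indeterminate $u$,
the coefficients of the norm of $us_0-s_1$ are sections of $\pi_*(l\det\mathcal N+A)$.
So each coefficient of the characteristic polynomial of $\phi$ over $F$ has
$h_\gamma\leq3lD\eta$. Here $\phi$, $l$ and $D$ do not depend on $\eta$. These
coefficients therefore lie in $F_\gamma$, which contradicts the choice of $\phi$.
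\end{proof}

\section{Galois towers of small Kodaira dimension}\label{sec:tower}

From now on we assume (M). In this section $k$ is an algebraically closed subfield of
$\C$, and $K_0\subset K_1\subset\cdots$ are function fields of dimension $\leq d$ over
$k$, each finite and Galois over $K_0$. Put $K_\infty=\bigcup K_n$ and
$G=\Gal(K_\infty/K_0)$. Fundamental groups are \'etale.

The count in the next lemma is of the kind used in algebraicity criteria for
foliations \cite{bost,dru}.

\begin{lem}\label{finite}
If $S$ is as in Theorem \ref{known}(3), then $\pi_1(S_{\rm reg})$ is finite.
\end{lem}
\begin{proof}
We may assume $s=\dim S>0$. Take $M$ and $c$ as in Theorem \ref{known}(4), and an
embedding $\Omega\subset(M^b)^{\oplus s}$ on $S_{\rm reg}$ with $M^b$ effective.
Let $U\to S_{\rm reg}$ be a connected \'etale Galois cover of degree $D$. By taking
norms, we see that $H^0(U,\Sym^i\Omega\otimes M^j)=0$ for $i>cj$.

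Filter $H^0(U,M^j)^{\otimes2}$ by the order of vanishing along the diagonal of
$U\times U$. This gives
\[
h^0(U,M^j)^2\leq\sum_{i\leq2cj}h^0(U,\Sym^i\Omega\otimes M^{2j})
\leq\binom{2cj+s}{s}h^0(U,M^{(2+2bc)j}).
\]
We have $h^0(U,M^j)\sim D(M^s)j^s/s!$ as $j\to\infty$. Hence
$D(M^s)\leq(2c)^s(2+2bc)^s$, and $D$ is bounded.
\end{proof}

\begin{lem}\label{cy}
Suppose $\kappa(K_n)=0$ for all $n$. Then $G$ is virtually abelian. If $G$ is infinite,
then $q(K_n)>0$ for large $n$.
\end{lem}
\begin{proof}
Let $Z_n$ be a good minimal model of $K_n$. Let $\omega$ be a non-zero regular
$m$-canonical form of $K_0$. It vanishes nowhere on any $Z_n$.

The group $G_n=\Gal(K_n/K_0)$ acts on $Z_n$ by isomorphisms in codimension one. Let
$D_n$ be the sum of the translates of an effective ample divisor. By \cite{bchm},
$Z_n'=\Proj\bigoplus_jH^0(Z_n,jD_n)$ is a normal projective variety and
$Z_n\dashrightarrow Z_n'$ is a birational contraction. The action of $G_n$ on $Z_n'$ is
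regular. Put $W_n=Z_n'/G_n$. If a prime divisor $v$ of $W_n$ has ramification index $e$
in $K_n$, then
\[
0=e\ord_v\omega+m(e-1),\qquad\ord_v\omega\geq0.
\]
So $e=1$ and $\ord_v\omega=0$. Therefore $W_n$ has canonical singularities and
$mK_{W_n}\sim0$. As $Z_0$ is terminal, $Z_0\dashrightarrow W_n$ is a birational
contraction. It contracts every prime divisor of $Z_0$ that ramifies in $K_n$.

By the negativity lemma, the contracted divisors are linearly independent in
$N^1(Z_0)_\R$. So the increasing sets of ramified prime divisors of $Z_0$ stabilize,
say at $n_0$. Put $W=W_{n_0}$. No prime divisor of $W$ ramifies in $K_\infty$. By
purity, $G$ is a quotient of $\Pi=\pi_1(W_{\rm reg})$.

By Theorem \ref{known}(3) and Lemma \ref{finite}, there is an open normal subgroup
$\Pi'\subset\Pi$ whose cover is a product $A\times S$, with $A$ abelian, $q(S)=0$ and
$\Pi'=\pi_1(A)$. Hence $G$ is virtually abelian.

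Suppose $G$ is infinite. Let $\Pi_n$ and $\Pi_\infty$ be the kernels of $\Pi\to G_n$
and $\Pi\to G$. For large $n$ they have the same image $\Gamma$ in $\Pi/\Pi'$. The
commutator group $[\Pi_\infty,\Pi']$ lies in $\Pi_\infty\cap\Pi'$, which has infinite
index in $\Pi'$. So the coinvariants of $\Gamma$ in
$\Pi'=H_1(A(\C),\Z)\otimes\widehat\Z$ are infinite. Thus $A\times S$ has a non-zero
$\Gamma$-invariant regular $1$-form. The field fixed by $\Pi'\Pi_n$ then has $q>0$, and
it is contained in $K_n$.
\end{proof}

\begin{lem}\label{rc}
Suppose all the $K_n$ are rationally connected. Then $G$ has an open normal abelian
subgroup that is topologically generated by $d$ elements.
\end{lem}
\begin{proof}
The subgroups of $\Gal(K_n/K_0)$ provided by Theorem \ref{known}(2) form an inverse
system of non-empty finite sets. An element of the inverse limit is an open abelian
subgroup with $d$ topological generators. Take the intersection of its conjugates.
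\end{proof}

\begin{prop}\label{metabelian}
Suppose no $K_n$ has a subfield of positive Kodaira dimension over $k$. Then $G$ is
virtually metabelian.
\end{prop}
\begin{proof}
The MRC subfields $M_n\subset K_n$ increase. After discarding finitely many terms, they
all have the same dimension. Then $M_n$ is the algebraic closure of $M_0$ in $K_n$, and
it is Galois over $M_0$. By (M) and the assumption, $\kappa(M_n)=0$. Put
$M_\infty=\bigcup M_n$ and let $\overline M$ be its algebraic closure. There is an exact
sequence
\[
1\to\Gal(K_\infty\overline M/K_0\overline M)\to G\to\Gal(M_\infty/M_0)\to1.
\]
The kernel is virtually abelian by Lemma \ref{rc}, applied over $\overline M$. The
quotient is virtually abelian by Lemma \ref{cy}. So every sufficiently small open
subgroup of $G$ is metabelian.
\end{proof}

\section{Arithmetic and dynamical degrees of non-invertible maps}

\subsection{Primitive maps}\label{subsec:prim}

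\begin{defn}
We say that $f$ is {\it of Latt\`es type} if there is a $\sigma$-stable finite
extension $F'$ of $F$ in $\FF$ with one of the following properties:
\begin{enumerate}
\item $F'$ is the function field of an abelian variety;
\item $F'$ is algebraic over $\QQ(u_1,\dots,u_s)$ for some $u_i\in F'^*$ satisfying
$\sigma(u_i)=c_i\prod_ju_j^{m_{ij}}$, with $c_i\in\QQ^*$ and $m_{ij}\in\Z$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lattes}
If $f$ is of Latt\`es type, then $\alpha_f(x)=\delta_f$ for every generic orbit.
\end{lem}
\begin{proof}
By Lemma \ref{compare} and Remark \ref{dyn}(2), we may replace $F$ by $F'$. In case (1)
the map is a morphism of an abelian variety, and Theorem \ref{known}(1) applies. In
case (2) we may further pass to the closure of the image of $(u_1,\dots,u_s)$ in
${\mathbb G}_m^s$. The orbit is dense in this subvariety and lies in a finitely generated
subgroup of ${\mathbb G}_m^s(\QQ)$. By Laurent's theorem \cite{lau}, the subvariety is a
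translate of a subtorus. Theorem \ref{known}(1) applies again.
\end{proof}

For the one-dimensional background of the next proposition, see \cite{pak}.

\begin{prop}\label{classification}
Let $f$ be primitive with $e=\deg f\geq2$, and suppose $\kappa(N_n)\leq0$ for all $n$.
If one of the conditions {\rm(1)--(4)} of Theorem \ref{main} holds, then $f$ is of
Latt\`es type.
\end{prop}
\begin{proof}
Put $G=\Mon(f)$. It is infinite because $[F_n:F]=e^n$. Apply Lemma \ref{primitive} to
the algebraic closure of the union of the MRC subfields of the $N_n$. Either $N_n$ is
non-uniruled for large $n$, or all the $N_n$ are rationally connected.

\medskip
{\it Case 1: $N_n$ is non-uniruled for large $n$.}
By (M), $\kappa(N_n)=0$ for large $n$, and by Lemma \ref{cy}, $q(N_n)>0$ for large $n$.
Apply Lemma \ref{primitive} in the same way to the function fields of the Albanese
images. The Albanese map of $N_n$ is then generically finite onto its image for large
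$n$. By Theorem \ref{known}(5), we can fix $n$ such that $N_{n+j}$ is the function field
of an abelian variety for every $j\geq0$. Write $N_n=\QQ(A)$.

The extension $N_{n+j}/\tau^j(N_n)$ comes from a finite map of abelian varieties, which
is \'etale. It contains the intermediate field $\tau^j(N_n)N_n$. Applying $\sigma^j$,
we see that $N_n\sigma^j(N_n)$ comes from an \'etale cover of $A$. The degree of this
cover is at most $[N_n:F]$, because $\sigma^j(F)\subset N_n$. There are only finitely
many such covers. So the compositum $F'$ of all the $\sigma^j(N_n)$, $j\geq0$, is a
finite extension of $F$ and is the function field of an abelian variety. It is
$\sigma$-stable.

\medskip
{\it Case 2: all the $N_n$ are rationally connected.}
Let $G^0\subset G$ be given by Lemma \ref{rc}, and put $t=[G:G^0]$. Conditions (2) and
(3) fail, so (1) or (4) holds.

\begin{claim}\label{inertia}
Only finitely many prime divisors of $X$ have infinite inertia groups in $G$.
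\end{claim}
\begin{claimproof}
This is clear under (4). Assume (1), and suppose the claim is false.

Let $\mathcal D$ be the set of prime divisors of $X$ of the form $f(R)$, where either
$f$ is ramified at $R$ or $R$ is not a prime divisor of $X$. It is finite, since $f$ is
finite \'etale over a dense open set. Tracing preimages, we see that every prime
divisor of $X$ that ramifies in $N$ equals $f^j(D)$ for some $D\in\mathcal D$ such that
$D,f(D),\dots,f^j(D)$ are prime divisors of $X$. So there is $D\in\mathcal D$ such that
the $f^j(D)$, $j\geq0$, are distinct prime divisors of $X$, and infinitely many of them
have infinite inertia.

If $D'\in\mathcal D$ and $f^i(D')=f^j(D)$, then $j-i$ depends only on $D'$. Choose
$j_0$ larger than all these finitely many numbers and such that $B=f^{j_0}(D)$ has
infinite inertia. Put $B_n=f^n(B)$. For $i<n$, no element of $\mathcal D$ is mapped to
$B_n$ by $f^i$. Hence all valuations mapped to $B_n$ by $f^n$ are prime divisors of $X$,
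and $f^n$ is unramified at them.

Fix $m$ such that the inertia groups of $B$ in $N_m$ have order $>t$. Let $\mathcal B$
be the finite set of prime divisors of $X$ that ramify in $N_m$.

Extend the valuation $\ord_B\circ\,\sigma^n$ of $F_n$ to a valuation $v$ of $N$. It
lies over $B_n$. Its inertia group $I\subset G$ fixes $N_n$, since $B_n$ is unramified
in $N_n$. The isomorphism $\sigma^n$ identifies $\tau^n(N_m)/F_n$ with $N_m/F$, so $I$
acts on $\tau^n(N_m)$ through a group of order $>t$. Thus $I\cap G^0$ acts non-trivially
on $\tau^n(N_m)$. As $G^0$ is abelian, $I\cap G^0$ is contained in the inertia group of
$v\circ g$ for every $g\in G^0$. Therefore each valuation $(v\circ g)|_{F_n}$, with
$g\in G^0$, corresponds under $\sigma^n$ to an element of $\mathcal B$.

At least $e^n/t$ of the $F$-embeddings $F_n\to N$ are restrictions of elements of $G^0$.
The number of embeddings that pull $v$ back to a given valuation is the local degree of
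that valuation. Hence
\[
e^n/t\leq\sum_{B'\in\mathcal B,\ f^n(B')=B_n}\deg(f^n\colon B'\dashrightarrow B_n)
\leq\sum_{B'\in\mathcal B}(H_n^{d-1}\cdot B').
\]
The right side is $O((H_n^{d-1}\cdot H))$. So $e\leq\lambda_{d-1}(f)$, contrary to (1).
\end{claimproof}

Each $\Gal(N_n/F)$ embeds in an iterated wreath product of symmetric groups of degree
$e$, so its order has no prime factor $>e$. As $G^0$ is infinite, abelian and
topologically finitely generated, it surjects onto $\Z_p$ for some prime $p$.

By Claim \ref{inertia} and purity, this $\Z_p$-extension is \'etale over a dense open
subset $V$ of a smooth projective model of the fixed field of $G^0$. That model is
rationally connected, so $\Pic V$ is finitely generated. The Kummer sequence gives
\begin{equation}\label{kummer}
H^1_{\text{\'et}}(V,\Z_p(1))=(\cO(V)^*/\QQ^*)\otimes\Z_p.
\end{equation}

Consider the $\Q$-vector space $\mathcal M=\FF^*/\QQ^*$. An element of
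$\mathcal M\otimes_\Q\Q_p$ has a Kummer character with values in $\Q_p(1)$, defined on
an open subgroup of $\Gal(\FF/F)$. The germ of this character at the identity determines
the element, as one sees on inertia groups. Let $U\subset\mathcal M\otimes\Q_p$ consist
of the elements whose germ factors through $G$. Then $\dim U\leq d$, and $U\neq0$ by
\eqref{kummer}. The space $U$ is stable under $\Gal(\FF/F)$. It is stable under $\tau$
because $\tau(N)\subset N$.

Let $\mathcal U\subset\mathcal M$ be the smallest $\Q$-subspace with
$U\subset\mathcal U\otimes\Q_p$. It is non-zero, finite dimensional, and stable under
$\Gal(\FF/F)$ and $\tau$, hence also under $\sigma$. By Lemma \ref{primitive}, $\FF$ is
algebraic over the field generated by representatives of $\mathcal U$.

Choose a finite extension $F''/F$, of degree $D$ say, containing representatives of a
basis of $\mathcal U$. Since $F''^*/\QQ^*$ is free,
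$\mathcal U_0=\mathcal U\cap(F''^*/\QQ^*)$ is a lattice in $\mathcal U$. Let
$u\in F''^*$ represent an element of $\mathcal U_0$, and let $j\geq0$. Then $\sigma^j(u)$
has degree $\leq D$ over $F''$, and some power of it lies in $F''$. So
$\sigma^j(u)^{D!}\in F''$. It follows that $\sum_{j\geq0}\sigma^j(\mathcal U_0)$ is a
$\sigma$-stable lattice. If $u_1,\dots,u_s$ represent a basis of it, then
$F'=F(u_1,\dots,u_s)$ shows that $f$ is of Latt\`es type.
\end{proof}

\subsection{Kawaguchi-Silverman conjecture}\label{subsec:ksc}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose a generic orbit has $\underline{\alpha}_f(x)<\delta_f$. Then $\delta_f>1$, so $f$
is minimal and \S\ref{sec:ram} applies. The factor defined by $F_\gamma$ has dimension
$<d$, so it is a point. By Proposition \ref{kodaira}, $\kappa(N_n)\leq0$ for all $n$.
By Proposition \ref{classification}, $f$ is of Latt\`es type. This contradicts
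Lemma \ref{lattes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $(X_1,f_1)$ be a factor of least dimension with $\delta_{f_1}=\delta_f>1$. It is
minimal. By Lemma \ref{compare}, it has a generic orbit with
$\underline{\alpha}<\delta_{f_1}$. Apply \S\ref{sec:ram} to $f_1$, with $F$ and $N_n$ now
referring to $f_1$, and let $(Y,g)$ be the factor defined by $F_\gamma$. Since
$\dim Y<\dim X_1$, we have $\delta_g<\delta_{f_1}$. By Propositions \ref{kodaira} and
\ref{metabelian}, $\Gal(Nk/Fk)$ is virtually metabelian. So is its quotient
$\Mon(f_1/Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose the equality fails. Let $E_0\subset E_1\subset F$ be the function fields of the
two factors given by Theorem \ref{main2}. Put $E=\QQ(Y)$ and let $k\subset\FF$ be its
algebraic closure.

By Remark \ref{dyn}(3), the factor generated by $E$ and $E_0$ has dynamical degree
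$<\delta_f$. No factor lies strictly between $X$ and $Y$, so $E_0\subset E$. On the
other hand $E_1\not\subset E$, since $\delta_g<\delta_f$. Hence $Fk$ is finite over
$E_1k$.

Put $T_1=\bigcup_n\tau^n(E_1)k$ and $T=\bigcup_n\tau^n(F)k$. The Galois group of the
Galois closure of $T_1/E_1k$ is a closed subgroup of the virtually metabelian group of
Theorem \ref{main2}. Moreover $[T:T_1]\leq[Fk:E_1k]$, so $T$ is generated over $T_1$ by
one element. The Galois closure of $T/E_1k$ is therefore finite over that of $T_1/E_1k$,
and its Galois group is again virtually metabelian. It has $\Mon(f/Y)$ as a subquotient,
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} {\it Log abundance via pluricanonical nonvanishing}, preprint, arXiv:2612.25116.

\bibitem{ab2} {\it Jet estimates and canonical non-vanishing -- A survey}, preprint, arXiv:2612.21064.

\bibitem{alp} L. Alp\"oge, announcement of a proof of an effective form of Vojta's
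conjecture, December 7, 2026, as cited in arXiv:2612.40668.

\bibitem{gvf} I. Ben Yaacov, P. Destic, E. Hrushovski, M. Szachniewicz,
{\it Globally valued fields: foundations}, preprint (2024).

\bibitem{bir} C. Birkar, {\it Singularities of linear systems and boundedness of Fano
varieties}, Ann. of Math. 193 (2021).

\bibitem{bchm} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\it Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{bost} J.-B. Bost, {\it Algebraic leaves of algebraic foliations over number
fields}, Publ. Math. IH\'ES 93 (2001).

\bibitem{dang} N.-B. Dang, {\it Degrees of iterates of rational maps on normal projective
varieties}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem{dn} T.-C. Dinh, V.-A. Nguy\^en, {\it Comparison of dynamical degrees for
semi-conjugate meromorphic maps}, Comment. Math. Helv. 86 (2011).

\bibitem{dru} S. Druel, {\it A decomposition theorem for singular spaces with trivial
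canonical class of dimension at most five}, Invent. Math. 211 (2018).

\bibitem{ekl} L. Ein, O. K\"uchle, R. Lazarsfeld, {\it Local positivity of ample line
bundles}, J. Differential Geom. 42 (1995).

\bibitem{gac} C. Gachet, {\it Positivity of the cotangent sheaf of singular Calabi-Yau
varieties}, Math. Res. Lett. 29 (2022).

\bibitem{ghs} T. Graber, J. Harris, J. Starr, {\it Families of rationally connected
varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem{gkp} D. Greb, S. Kebekus, T. Peternell, {\it Singular spaces with trivial
canonical class}, Adv. Stud. Pure Math. 70 (2016).

\bibitem{hp} A. H\"oring, T. Peternell, {\it Algebraic integrability of foliations with
numerically trivial canonical bundle}, Invent. Math. 216 (2019).

\bibitem{hk} J.-M. Hwang, J. Keum, {\it Seshadri-exceptional foliations}, Math. Ann. 325 (2003).

\bibitem{ks} S. Kawaguchi, J. H. Silverman, {\it On the dynamical and arithmetic degrees
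of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).

\bibitem{kaw} Y. Kawamata, {\it Characterization of abelian varieties}, Compositio Math. 43 (1981).

\bibitem{kmm} J. Koll\'ar, Y. Miyaoka, S. Mori, {\it Rational connectedness and
boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).

\bibitem{lau} M. Laurent, {\it \'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).

\bibitem{laz} R. Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{ma} Y. Matsuzawa, {\it On upper bounds of arithmetic degrees}, Amer. J. Math. 142 (2020).

\bibitem{survey} Y. Matsuzawa, {\it Recent advances on Kawaguchi-Silverman conjecture}, arXiv:2311.15489.

\bibitem{ma2} Y. Matsuzawa, {\it Existence of arithmetic degrees for generic orbits and
dynamical Lang-Siegel problem}, J. Reine Angew. Math. (2025).

\bibitem{ms} Y. Matsuzawa, K. Sano, {\it Arithmetic and dynamical degrees of
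self-morphisms of semi-abelian varieties}, arXiv:1802.03173.

\bibitem{mw} Y. Matsuzawa, L. Wang, {\it Arithmetic degrees and Zariski dense orbits of
cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{mz} S. Meng, G. Zhong, {\it Kawaguchi-Silverman conjecture for int-amplified
endomorphism}, arXiv:2408.00566.

\bibitem{nak} M. Nakamaye, {\it Seshadri constants at very general points},
Trans. Amer. Math. Soc. 357 (2005).

\bibitem{oai} OpenAI, {\it Vojta's conjecture and strong Bombieri-Lang}, preprint,
December 11, 2026, as cited in arXiv:2612.40668.

\bibitem{pak} F. Pakovich, {\it On rational functions whose normalization has genus zero
or one}, Acta Arith. 182 (2018).

\bibitem{ps} Y. Prokhorov, C. Shramov, {\it Jordan property for Cremona groups},
Amer. J. Math. 138 (2016).

\bibitem{sil} J. H. Silverman, {\it Dynamical degree, arithmetic entropy, and canonical
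heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam.
Systems 34 (2014).

\bibitem{sil2} J. H. Silverman, {\it Arithmetic and dynamical degrees on abelian
varieties}, J. Th\'eor. Nombres Bordeaux 29 (2017).

\bibitem{vo} P. Vojta, {\it Diophantine approximations and value distribution theory},
Lecture Notes in Math. 1239, Springer, 1987.

\bibitem{xie} J. Xie, {\it Algebraic dynamics and recursive inequalities}, preprint (2024).

\end{thebibliography}

\end{document}
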